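\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CV}{\mathcal{V}}

\title{The Exact Threshold for Rapid Mixing of the\\ Glauber Dynamics for Hypergraph Colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine when the Glauber dynamics for proper $q$-colourings of $m$-uniform hypergraphs of maximum degree $\Delta$ is rapidly mixing. For all but finitely many pairs $(m,q)$ with $m\geq3$, the chain mixes in $O(n\log n)$ steps on every such hypergraph if and only if $\Delta<m(q-1)$. The previous sufficient conditions were $q>\Delta$ for $m\geq4$ and $q\geq\frac32\Delta+1$ for $m=3$. For $m$-CNF formulas with $m$ large, we show that the exact condition is that each variable occurs fewer than $m$ times. Beyond the threshold, we prove that the colouring chain still converges from a random start if $\Delta\leq q^{m/2}/\mathrm{polylog}(n)$, for fixed $m$.
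\end{abstract}

\section{Introduction}

We find the number of colours at which the Glauber dynamics for colouring a bounded degree hypergraph becomes rapidly mixing. For graphs of maximum degree $\Delta$, this was the subject of a long-standing conjecture of Jerrum, recently proved (see Mizgerd~\cite{M26} and the concurrent work cited there). With $\Delta+1$ colours there are \emph{frozen} colourings, in which no vertex can be recoloured, and with one more colour the chain mixes in polynomial time.

For hypergraphs with edges of size $m\geq3$, Bubley~\cite{B01} obtained rapid mixing with $q\geq2\Delta$ colours. Bordewich, Dyer and Karpinski~\cite{BDK05a} reduced this to $q>\Delta$ for $m\geq4$, and to $q\geq1.65\Delta$ for $m=3$ and large $\Delta$. They later improved the second bound to $q\geq\frac32\Delta+1$~\cite{BDK05b}. To our knowledge these are still the best results for an arbitrary hypergraph and an arbitrary initial colouring. In the other direction, frozen colourings with $q=\Delta/m+1$ are constructed in~\cite{BDK05a}. That paper raises the question of whether the chain is even ergodic for $q\leq\Delta$, and suggests that the condition $q>\Delta$ probably cannot be improved by much.

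We show that the frozen colourings mark the threshold exactly. Theorem~\ref{main} states that, for all but finitely many pairs $(m,q)$ with $m\geq3$, the mixing time on $n$ vertices satisfies
\[ \tau(\eps)\ \leq\ m^{O(1)}\,q\,n\ln(n/\eps)\qquad\text{whenever}\qquad q>\frac{\Delta}{m}+1. \]
Nothing is assumed about how the edges intersect. The theorem covers each fixed $m\geq3$ with $q$ large, and every $q\geq2$ once $m$ is large. The same proof gives the exact threshold for the Glauber dynamics on satisfying assignments of $m$-CNF formulas, for large $m$ (Theorem~\ref{sat}).

Our subject is the chain itself, since other sampling algorithms work with far fewer colours. Beginning with Moitra~\cite{Mo19}, a series of papers has developed methods which avoid the possible disconnection of the state space, see for example~\cite{FGYZ21,GLLZ19}. The algorithm of Liu, Wang, Yin, Zhang and Zhou~\cite{LWYZZ26} allows $\Delta$ of order $q^{(m-1)/2}/m$, and approximate counting is hard for $\Delta$ of order $q^{m/2}$ when $q,m\geq4$ are even~\cite{GGW23}. For independent sets, the other problem studied in~\cite{BDK05a}, the state space is always connected, and the Glauber dynamics mixes rapidly to within a constant factor of the hardness threshold~\cite{BGGGS19,HSZ19}.

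Frieze and Melsted~\cite{FM11}, and Anastos and Frieze~\cite{AF17}, avoid frozen colourings in another way. They start the Glauber dynamics from a random colouring and take $q=\Omega(\log n)$. Their results are for \emph{simple} hypergraphs, in which two edges share at most one vertex. Our coupling gives a result of this kind for all uniform hypergraphs, with the exponent $m/2$ of the hardness bound (Theorem~\ref{random}).

The proof consists of a burn-in estimate followed by a percolation argument. This outline has precedents. Burn-in for colourings goes back to Dyer and Frieze~\cite{DF03}, and paths of disagreement to van den Berg~\cite{vdB93}. Space-time percolation is used for hypergraph independent sets in~\cite{HSZ19}, and for kinetically constrained models in~\cite{HT22}. The new difficulty is that the initial colouring may be almost frozen, so that the burn-in itself is the main problem.

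Section~\ref{sec:intuit} defines the chain and explains the argument informally. Section~\ref{sec:burn} proves a general burn-in theorem, and Section~\ref{sec:colour} applies it to colourings and satisfying assignments. Section~\ref{sec:beyond} deals with degrees at and above the threshold.

\subsection{Intuition}\label{sec:intuit}

Let $\CH=(\CV,\CE)$ be an $m$-uniform hypergraph with $n$ vertices and at least one edge, where $m\geq3$. A $q$-colouring is \emph{proper} if it has no monochromatic edge. We say that an edge $e$ \emph{blocks} the pair $(v,c)$ if $v\in e$ and all other vertices of $e$ have colour $c$. We then call $v$ the \emph{target} of $e$, and the other vertices its \emph{blockers}. A step of the Glauber dynamics $\C(\CH)$ is as follows.
\begin{enumerate}
\item Choose a vertex $v$ and a colour $c$ uniformly at random.
\item If no edge blocks $(v,c)$, give $v$ colour $c$. Otherwise do nothing.
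\end{enumerate}
On proper colourings the transition matrix is symmetric, so the uniform distribution is stationary. The mixing time $\tau(\eps)$ is the number of steps needed to come within variation distance $\eps$ of it from every proper colouring. We always assume $0<\eps\leq\frac12$.

In a proper colouring $x$, a \emph{move} is an unblocked pair $(v,c)$ with $c\neq x(v)$. If $b_v$ colours are blocked at $v$, then $v$ has $f_v=q-1-b_v$ moves. Since $m\geq3$, \emph{each edge blocks at most one pair}. There are at most $\Delta n/m$ edges, so some move exists if $\Delta<m(q-1)$. But when $\Delta=m(q-1)-1$ there may be only $n/m$ moves in all, and most vertices may have none.

The key observation is that a nearly frozen region must use its edges almost without waste. Nearly every edge in it blocks something, so a typical move releases many blocked pairs, and few idle edges are available to block new ones. A suitable measure of blocking therefore has negative drift, right up to the threshold. When $m=3$ there is a complication. An edge coloured $(a,a,b)$ can become $(a,b,b)$, and go on blocking at a different vertex. We correct for this with a second order term.

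The drift comes from counting, so it holds only for a region as a whole, and it can be offset by heavy blocking on the boundary of the region. Theorem~\ref{burn} shows that this is still enough. After $O(n\log n)$ steps, heavy blocking is confined to a very sparse set in space and time. Away from that set, a disagreement between two copies of the chain can survive only if all vertices of some edge are offered the same colour at about the same time. Such coincidences do not percolate.

\section{Burn-in using a local drift condition}\label{sec:burn}

Let $\Omega$ be a finite set with a symmetric relation $\sim$, and let $X_t$ be the continuous time chain which jumps from $x$ to each $y\sim x$ at rate 1. For $F:\Omega\to\mathbb R$ write
\[ \CL F(x)=\sum_{y\sim x}\big(F(y)-F(x)\big),\qquad \CL^+F(x)=\sum_{y\sim x}\max\{F(y)-F(x),0\}. \]
Let $\Sigma$ be the vertex set of a finite graph. We call its elements \emph{sites}, and write $B_r(T)$ for the set of sites within distance $r$ of $T$. Assume that $|B_1(i)|\leq D$ for all $i$, where $D\geq2$. Each site has a potential $\psi_i:\Omega\to[0,1]$, and for $U\subseteq\Sigma$ we put
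\[ \Psi_U=\sum_{i\in U}\psi_i,\qquad A_U=\sum_{i\in U}\CL^+\psi_i . \]
Fix $K>0$. A site $i$ is \emph{jammed} in $x$ if $\Psi_{B_1(i)}(x)\geq K$. Let $J_U(x)$ be the number of jammed sites of $U$ which have a neighbour outside $U$.

\begin{thm}\label{burn}
Let $\Lambda\geq1$ and $1/D\leq\gamma\leq1$. Put $\lambda=1/(20\Lambda)$ and $\kappa=\lambda^2K$, and suppose that
\begin{enumerate}
\item[(i)] $\sum_i|\psi_i(y)-\psi_i(x)|\leq1$ whenever $x\sim y$,
\item[(ii)] $\Lambda\,\CL\Psi_U+A_U+\gamma\Psi_U\ \leq\ D^{-4}|U|+D^4J_U$ on $\Omega$, for every $U\subseteq\Sigma$,
\item[(iii)] $\kappa\geq16\ln D$.
\end{enumerate}
Let $\theta>0$. Let $i_1,\dots,i_N$ be sites and $t_1,\dots,t_N\geq(\lambda\gamma)^{-1}\ln|\Sigma|$ be times such that, for $r\neq s$, either $\mathrm{dist}(i_r,i_s)\geq5$ or $|t_r-t_s|\geq\theta$. Then, for any initial state,
\[ \Pr(i_r\text{ is jammed in }X_{t_r}\text{ for all }r)\ \leq\ \ee^{1-gN},\qquad\text{where }g=\tfrac14\kappa\,(1-\ee^{-\lambda\gamma\theta}). \]
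\end{thm}

\begin{proof}
For $T\subseteq\Sigma$ define
\[ P_T=\lambda\Psi_{B_3(T)}+\lambda^2\Psi_{B_1(T)},\qquad W_T=\exp(P_T). \]
We first bound $\CL W_T$. Let $U=B_3(T)$. By (i), the change $z$ in $P_T$ along a transition satisfies $|z|\leq2\lambda\sum_{i\in U}|\psi_i(y)-\psi_i(x)|\leq2\lambda$. Summing over transitions from $x$,
\[ \sum z\ \leq\ \lambda\CL\Psi_U+\lambda^2A_U,\qquad \sum z^2\ \leq\ 4\lambda^2(2A_U-\CL\Psi_U). \]
Let $\eta=(\lambda-4\lambda^2)/\Lambda$, so that $16\lambda^2\leq\eta\leq\lambda$. From $\ee^z-1\leq z+z^2$ and (ii),
\[ \frac{\CL W_T}{W_T}\ \leq\ \eta\,(\Lambda\CL\Psi_U+A_U)\ \leq\ \eta\,(D^{-4}|U|-\gamma\Psi_U+D^4J_U)\ \leq\ \lambda\gamma\,(|T|-P_T+D^5J_U). \]
The last step uses $|U|\leq D^3|T|$, $P_T\leq2\lambda\Psi_U$ and $\gamma\geq1/D$. If $\mathrm{dist}(i,T)\geq3$ then $B_1(i)$ and $B_1(T)$ are disjoint, so
\begin{equation}\label{extend}
W_T\leq \ee^{-\kappa}\,W_{T\cup\{i\}}\quad\text{in every state in which $i$ is jammed.}
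\end{equation}
The sites counted by $J_U$ are at distance exactly 3 from $T$. Hence
\begin{equation}\label{LW}
\CL W_T\ \leq\ \lambda\gamma\Big((|T|-\ln W_T)\,W_T+D^5\ee^{-\kappa}\sum_{i:\,\mathrm{dist}(i,T)=3}W_{T\cup\{i\}}\Big).
\end{equation}

Let $\rho>0$, $M\geq0$, and let $a=(a_i)$ satisfy $2\leq a_i\leq\kappa/2$. Put $s_T=M+\sum_{i\in T}a_i$. Call a nonnegative measure $\pi$ on $\Omega$ \emph{$(\rho,M,a)$-bounded} if its mass is at most $\rho$ and $\pi(W_T)\leq\rho\,\ee^{s_T}$ for all $T$. We claim that this property is preserved as $\pi$ evolves under the chain, if $\rho$ is held fixed while $M$ and all the $a_i-2$ decay exponentially at rate $\lambda\gamma$.

To see this, let $u_T=\pi_t(W_T)$. We have $-W\ln W\leq\ee^s-(s+1)W$ for every $s$, so~\eqref{LW} gives
\[ u_T'\ \leq\ \lambda\gamma\Big((|T|-s_T-1)\,u_T+\rho\,\ee^{s_T}+D^5\ee^{-\kappa}\sum_{i:\,\mathrm{dist}(i,T)=3}u_{T\cup\{i\}}\Big). \]
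Substitute $\bar u_T=\rho\,\ee^{s_T}$ in the right side. Since $D^8\ee^{-\kappa/2}\leq1$, the result is at most $\lambda\gamma(2|T|-s_T)\bar u_T=\bar u_T'$. So $(u-\bar u)'\leq Q(t)(u-\bar u)$, where $Q(t)$ is a finite matrix with nonnegative off-diagonal entries. Therefore $u\leq\bar u$ at all times, which proves the claim.

Any initial distribution is $(1,|\Sigma|,\mathbf 2)$-bounded, where $\mathbf 2$ is the constant vector. By the claim, the distribution at time $(\lambda\gamma)^{-1}\ln|\Sigma|$ is $(\ee,0,\mathbf 2)$-bounded.

Now suppose that $\pi$ is $(\rho,0,a)$-bounded, and restrict it to the states in which $i$ is jammed. If $T$ misses $B_2(i)$, and in particular if $T=\emptyset$, then~\eqref{extend} improves the bound on $\pi(W_T)$ by a factor $\ee^{a_i-\kappa}\leq\ee^{-g}$. For other $T$ we keep the old bound. Thus the restriction is $(\rho\,\ee^{-g},0,a')$-bounded, where $a'$ is obtained by adding $g$ to $a$ on $B_2(i)$, provided no entry of $a'$ exceeds $\kappa/2$.

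We make these restrictions for the pairs $(i_r,t_r)$ in order of time, and use the claim in between. Two additions to the same entry $a_i$ are at least time $\theta$ apart. So $a_i$ never exceeds $2+g/(1-\ee^{-\lambda\gamma\theta})=2+\kappa/4\leq\kappa/2$. The final measure has mass at most $\ee^{1-gN}$, and this mass is the probability in the theorem.
\end{proof}

\section{Hypergraph colouring and satisfiability}\label{sec:colour}

Our main results are the following. In both, ergodicity is part of the conclusion.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $m\geq3$, $q\geq2$ and $mq\geq C$. If $\CH$ is $m$-uniform with maximum degree $\Delta<m(q-1)$, then $\C(\CH)$ has mixing time
\[ \tau(\eps)\ \leq\ m^C q\,n\ln(n/\eps). \]
\end{thm}

For a CNF formula, the Glauber dynamics chooses a variable and a truth value at random, and makes this assignment unless a clause would be violated.

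\begin{thm}\label{sat}
There is an absolute constant $C$ with the following property. Let $m\geq C$, and consider a CNF formula on $n$ variables with $m$ distinct variables in each clause. If every variable occurs in fewer than $m$ clauses, then the Glauber dynamics on satisfying assignments has $\tau(\eps)\leq m^Cn\ln(n/\eps)$.
\end{thm}

Throughout this section $\Delta=m(q-1)-1$ is an upper bound on the degrees, and $D=m^2q$. Asymptotic notation refers to $mq\to\infty$, and is uniform in $\CH$ and the initial states. The state space is nonempty by the local lemma. We work in continuous time. Each pair $(v,c)$ has a rate 1 Poisson clock. When it \emph{rings}, the ring is \emph{rejected} if $(v,c)$ is blocked, and otherwise it is \emph{accepted} and $v$ receives colour $c$. Thus $x\sim y$ means that $y$ is obtained from $x$ by a move.

We say that edges are \emph{small} if $m\leq\ln^2q$, and \emph{large} otherwise. We verify the hypotheses of Theorem~\ref{burn} in each case, and then analyse the coupling. For a quantity such as $f_v$ we write $f(S)=\sum_{v\in S}f_v$.

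\subsection{Drift for small edges}\label{sec:small}

Here $q\to\infty$ and $m=q^{o(1)}$. The sites are the vertices, two being adjacent if they share an edge. In a proper colouring $x$, let $\mu(v,c)$ be the number of edges blocking $(v,c)$, and let
\[ \nu(v,c)=\frac1D\,\big|\{(e,u):\ v\in e\in\CE,\ u\in e\setminus\{v\},\ x(u)=c\}\big|. \]
Note that $\sum_c\nu(v,c)\leq1$. Define
\[ \beta_v=\sum_c h\big(\mu(v,c),\nu(v,c)\big),\qquad
h(\mu,\nu)=\begin{cases}\nu&(\mu=0),\\ 4+\min\{(\mu-1)/(20m),\,1\}&(\mu\geq1).\end{cases} \]
The function $h$ is nondecreasing in both arguments and concave in $\mu$, and $4b_v\leq\beta_v\leq5b_v+1$. A move which changes $u$ from colour $a$ to colour $b$ leaves $\beta_u$ unchanged. At a neighbour $v$, it can only lower the term of $\beta_v$ for colour $a$ and raise the term for colour $b$. So $\beta_v$ changes by at most 5. Let
\[ \varphi(\beta)=\begin{cases}\ee^{\beta-q}&(\beta\leq q),\\ 1+\beta-q&(\beta\geq q),\end{cases}\qquad
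\psi_v=\frac{\varphi(\beta_v)}{5D},\qquad K=\frac{q^2}{600D}. \]
Then $0\leq\psi_v\leq1$, and condition (i) of Theorem~\ref{burn} holds.

Call $v$ \emph{stuck} if $b_v\geq q/3$. An unstuck vertex has $f_v\geq q/2$. A stuck vertex has $\beta_v\geq4q/3$, and so $\psi_v\geq q/(15D)$. Hence
\begin{equation}\label{few}
\text{a vertex which is not jammed has fewer than $q/40$ stuck neighbours.}
\end{equation}
Call a pair \emph{light} if $1\leq\mu\leq20m$, and call the edges blocking it light also. Let
\[ \delta_v=\sum_{e\text{ light with target }v}\ \sum_{u\in e\setminus\{v\}}f_u , \]
which is the rate at which light edges cease to block pairs at $v$.

For $S\subseteq\CV$, call an edge \emph{tight} for $S$ if it lies inside $S$ and is the only edge blocking some pair. Let $G(S)$ be the number of pairs $(v,c)$, with $v\in S$ and $c\neq x(v)$, that are not blocked by a tight edge. If there are $t$ tight edges then $mG(S)=(\Delta+1)|S|-mt$. Consequently
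\begin{equation}\label{G}
f(S)\leq G(S),\qquad |S|+\big|\{(v,e):\ v\in S\cap e,\ e\text{ not tight}\}\big|\ \leq\ mG(S).
\end{equation}
So $G(S)$ measures waste. We show first that it is small in comparison with $\delta(S)$.

Fix $x$ and $U\subseteq\CV$, and let $Z$ be the set of stuck vertices in $U$. Call $S$ \emph{admissible} if $Z\subseteq S\subseteq U$ and $b_v\geq q/10$ for all $v\in S$.

\begin{lem}\label{count}
There is $C_0=O(m^2)$ such that $G(S)\leq C_0\,(\delta(S)/q+qJ_U)$ for all admissible $S$.
\end{lem}

\begin{proof}
At most $\Delta/(20m)<q/20$ blocked pairs at a vertex fail to be light. So each $v\in S$ has at least $q/20$ light pairs. Different pairs at $v$ have different blockers, since their colours differ. If $v$ is not jammed, then by~\eqref{few} at least $q/40$ of its light pairs have an unstuck blocker, and $\delta_v\geq q^2/80$. Hence at most $J_U+80\,\delta(S)/q^2$ vertices of $S$ have a neighbour outside $U$.

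Let $E_0$ be the number of light edges with target in $S$ which do not lie inside $S$. If such an edge lies inside $U$, it has an unstuck blocker and contributes at least $q/2$ to $\delta(S)$. Therefore
\begin{equation}\label{E0}
E_0\ \leq\ 2\delta(S)/q+\Delta\big(J_U+80\,\delta(S)/q^2\big)\ =\ O(m)\,(\delta(S)/q+qJ_U).
\end{equation}
Let $S_1$ consist of those $u\in S$ which are blockers in fewer than $q/(100m)$ light edges with target in $S$. Let $S_2=S\setminus S_1$, and let $E_1$ be the number of light edges with target in $S$ and some blocker outside $S_2$. Then
\begin{equation}\label{E1}
f(S_2)\leq100m\,\delta(S)/q,\qquad E_1\leq E_0+q|S_1|/(100m).
\end{equation}

We count incidences between $S_2$ and the edges. From the $(q-1)|S_2|$ pairs $(v,c)$ with $v\in S_2$ and $c\neq x(v)$, discard the moves, and discard the light pairs that have a blocking edge not inside $S_2$. At most $f(S_2)+E_1$ pairs are discarded. A remaining pair with $\mu=1$ is blocked by an edge inside $S_2$, which is tight for $S$ and gives $m$ incidences. Suppose $R$ pairs with $\mu\geq2$ remain. Each of these, whether light or not, gives at least $2m$ incidences. In addition, at least $q|S_1|/20-E_1$ light edges have their target in $S_1$ and their blockers in $S_2$. No edge has been used twice, so
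\[ m\big((q-1)|S_2|-f(S_2)-E_1\big)+mR+q|S_1|/20-E_1\ \leq\ \Delta|S_2|\ \leq\ m(q-1)|S_2|. \]
Substituting the bound on $E_1$ from~\eqref{E1} gives
\[ mR+q|S_1|/30\ \leq\ mf(S_2)+(m+1)E_0. \]
Thus $G(S)\leq q|S_1|+f(S_2)+E_1+R=O(m)(f(S_2)+E_0)$, and the lemma follows from~\eqref{E0} and~\eqref{E1}.
\end{proof}

\begin{lem}\label{stuck}
We have
\[ \sum_{v\in Z}\CL\beta_v\ \leq\ -m^{-O(1)}\delta(Z)+q^2J_U,\qquad
\sum_{v\in Z}\CL^+\beta_v\ \leq\ m^{O(1)}\big(\delta(Z)+qJ_U\big). \]
\end{lem}

\begin{proof}
Write $G=G(Z)$, and let ``tight'' mean tight for $Z$. We carry out each move in two stages, updating first $\mu$ and then $\nu$.

Summed over all moves and all $v\in Z$, the increases in the second stage are at most
\[ \frac1D\sum_{v\in Z}\,\sum_{e\ni v}\,\sum_{u\in e\setminus\{v\}}f_u\ \leq\ \frac{mG\cdot mq}{D}+\frac{m\Delta f(Z)}{D}\ \leq\ 2G. \]
Here the two terms come from non-tight and tight edges respectively, using~\eqref{G}.

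In the first stage, concavity of $h$ lets us bound the change from above by a sum of contributions from single edges. An edge which ceases to block a pair contributes $h(\mu-1,\nu)-h(\mu,\nu)$, and one which begins to block a pair contributes $h(\mu+1,\nu)-h(\mu,\nu)$, where $\mu,\nu$ are the values for that pair in $x$. The former is at most $0$, and at most $-1/(20m)$ for a light edge. The latter is at most 4. Given $v\in e$, at most two moves make $e$ begin to block a pair at $v$. So, by~\eqref{G}, the positive contributions of non-tight edges total at most $8mG$.

Now let $e$ be tight, blocking $(v,a)$, and let $b=x(v)$. Every move at a blocker contributes $\nu(v,a)-4\leq-3$. A move can make $e$ begin to block another pair only if $m=3$, $e=\{u,w,v\}$, and the move is $(u,b)$ or $(w,b)$. Call such a move a \emph{pivot} of $e$. The pivot $(u,b)$ makes $e$ block $(w,b)$. If it is the only pivot then $(w,b)$ is already blocked, and its net contribution is at most
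\[ \nu(v,a)-4+1/(20m)\ \leq\ -1\ \leq\ -\nu(u,b). \]
If there are two pivots, their net contributions add up to
\[ 2(\nu(v,a)-4)+(4-\nu(w,b))+(4-\nu(u,b))\ =\ 2\nu(v,a)-\nu(u,b)-\nu(w,b). \]
In every case, $e$ contributes at most $2\nu(v,a)$, less $\nu(u,c)$ for each pivot $(u,c)$, less 1 for each other move at a blocker. The terms $2\nu(v,a)$ sum to at most $2|Z|\leq2mG$, because tight edges block distinct pairs.

Suppose $u\in Z$ is a blocker in $d$ tight edges, and that the move $(u,c)$ is a pivot of $s$ of them. Then $\nu(u,c)\geq s/D$ and $d\leq D$. For any $\zeta>0$, the amount subtracted for this move is therefore at least
\[ (d-s)+\frac{s^2}{D}\ \geq\ \frac{d^2}{2D}\ \geq\ \zeta d-\frac{\zeta^2D}{2}. \]
There are $f(Z)\leq G$ such moves, and the sum of $d$ over them is the part of $\delta(Z)$ due to tight edges. Hence, if $\zeta\leq1/(20m)$,
\[ \sum_{v\in Z}\CL\beta_v\ \leq\ -\zeta\,\delta(Z)+\big(\tfrac12\zeta^2D+12m\big)G. \]
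We may assume $C_0\geq20$ in Lemma~\ref{count}. Take $\zeta=1/(m^2C_0)$. Since $m=q^{o(1)}$, the coefficient of $G$ is at most $3\zeta q/(4C_0)$. The set $Z$ is admissible, so the right side is at most $-\zeta\delta(Z)/4+q^2J_U$.

For the second inequality, the positive contributions of pivots total at most $4\delta(Z)$. The other positive contributions total at most $(8m+2)G$, and we apply Lemma~\ref{count} again.
\end{proof}

\begin{lem}\label{smalldrift}
For small edges, the hypotheses of Theorem~\ref{burn} hold with $\Lambda=m^{O(1)}$, $\gamma=1$ and $\kappa=q^{1-o(1)}$.
\end{lem}

\begin{proof}
Let $U^*=\{v\in U:\beta_v\geq0.6q\}$, $w_v=\varphi'(\beta_v)$ and $\delta^*=\sum_{v\in U^*}w_v\delta_v$. For $0<t<1$ the set $\{v\in U^*:w_v>t\}$ is admissible. Apply~\eqref{G} and Lemma~\ref{count} to it, and integrate over $t$. This gives
\begin{equation}\label{layers}
\sum_{v\in U^*}w_v(1+f_v)\ \leq\ m^{O(1)}(\delta^*/q+qJ_U).
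\end{equation}
There are three kinds of vertices in $U$. For $v\in Z$, the function $\varphi$ has slope 1 throughout $[\beta_v-5,\beta_v+5]$, so Lemma~\ref{stuck} applies to $\varphi(\beta_v)$ as it stands.

For $v\in U^*\setminus Z$ we use the two stages in the proof of Lemma~\ref{stuck}. Summed over moves, the terms of $\beta_v$ rise by at most $8\Delta+q\leq18mf_v$, and fall by at least $\delta_v/(20m)$. The slope of $\varphi$ on $[\beta_v-5,\beta_v+5]$ is within a factor $\ee^5$ of $w_v$. So
\[ \CL^+\varphi(\beta_v)\leq18\ee^5m\,w_vf_v,\qquad \CL\varphi(\beta_v)\leq18\ee^5m\,w_vf_v-\ee^{-5}w_v\delta_v/(20m). \]

For $v\in U\setminus U^*$, both $\varphi(\beta_v)$ and $\CL^+\varphi(\beta_v)$ are $O(Dq\,\ee^{-0.4q})$.

Finally, $\varphi(\beta_v)\leq5qw_v$ for every $v$. Combining these bounds with~\eqref{layers}, and using $m=q^{o(1)}$, we get
\[ \sum_{v\in U}\CL\varphi(\beta_v)\leq-m^{-O(1)}\delta^*+\xi,\qquad
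\sum_{v\in U}\big(\CL^+\varphi(\beta_v)+\varphi(\beta_v)\big)\leq m^{O(1)}\delta^*+\xi, \]
where $\xi=m^{O(1)}q^2(J_U+\ee^{-0.4q}|U|)$. Condition (ii) follows for a suitable $\Lambda=m^{O(1)}$. Then $\kappa=q/m^{O(1)}$, which gives (iii).
\end{proof}

\subsection{Drift for large edges}\label{sec:large}

Here $m\to\infty$ and $\ln D=O(\sqrt m)$. We work more generally, so as to include Theorem~\ref{sat}. Each edge $e$ has a nonempty family of forbidden \emph{patterns} $\sigma:e\to\{1,\dots,q\}$, any two of which differ at every vertex of $e$. Edges may be repeated. A colouring is proper if it contains no forbidden pattern, and $e$ blocks $(v,c)$ if giving $v$ colour $c$ would create one on $e$. Again an edge blocks at most one pair. A CNF formula is the case $q=2$, with one pattern for each edge.

The sites are now the edges, two being adjacent if they intersect. Let $r_e\geq1$ be the Hamming distance from the colouring of $e$ to its nearest pattern, so that $e$ blocks a pair exactly when $r_e=1$. Put $j=\lfloor m/64\rfloor$ and
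\[ w(r)=\min\{1,2^{j-r}\},\qquad\varphi(r)=\sum_{s\geq r}w(s),\qquad\psi_e=\frac{\varphi(r_e)}{mq},\qquad K=\frac m{6400}. \]
Then $\varphi(r)\leq mw(r)$, so $0\leq\psi_e\leq1$. A move changes at most $\Delta$ of the $r_e$, each by 1, so (i) holds. Since $\varphi(1)\geq m/64$,
\begin{equation}\label{fewB}
\text{if $e$ is not jammed, fewer than $mq/100$ pairs $(v,c)$ with $v\in e$ are blocked.}
\end{equation}
If $r_e\leq2j$, the nearest pattern is unique. Call the $m-r_e$ vertices which agree with it the \emph{core} of $e$, and let $\delta_e$ be the number of moves at core vertices. Each of these moves increases $r_e$. At most $r_e$ moves decrease $r_e$, and none does so if $r_e=1$. Write $Q=q-1$. By~\eqref{fewB}, $\delta_e\geq mQ/2$ unless $e$ is jammed.

\begin{lem}\label{countB}
Let $U\subseteq\CE$ and $1\leq r\leq2j$. Put $S=\{e\in U:r_e\leq r\}$ and $S_1=\{e\in U:r_e=1\}$. Then
\[ |S_1|+\tfrac12mQ\,|S\setminus S_1|\ \leq\ 4\delta(S)+mQJ_U. \]
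\end{lem}

\begin{proof}
Suppose the vertex $u$ lies in the core of $d_u$ edges of $S$, and is the target of $t_u$ edges of $S_1$. Give it charge
\[ \chi_u\ =\ Qd_u-(m-1)Qt_u+t_u\ =\ (Q-t_u)\,d_u+t_u\big(d_u-(m-1)Q+1\big). \]
By the first expression, the total charge is $|S_1|+Q\sum_{e\in S\setminus S_1}(m-r_e)$. This is at least the left side of the inequality.

Suppose that all edges containing $u$ are in $U$. Then $f_u\geq Q-t_u$. Also $d_u+t_u\leq mQ-1$, so $d_u-(m-1)Q+1\leq Q-t_u$. In the second expression for $\chi_u$, the first term is at most $f_ud_u$. The second term is positive only if $d_u\geq(m-1)Q$ and $t_u<Q$, and it is then at most $t_u(Q-t_u)\leq d_uf_u$. So these vertices have total charge at most $2\sum_uf_ud_u=2\delta(S)$.

For any other $u$ we have $\chi_u\leq Qd_u$, and each edge counted by $d_u$ meets an edge outside $U$. At most $J_U+2\delta(S)/(mQ)$ edges of $S$ do so. These vertices therefore have total charge at most $mQJ_U+2\delta(S)$.
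\end{proof}

\begin{lem}\label{largedrift}
For large edges, the hypotheses of Theorem~\ref{burn} hold with $\Lambda=9$, $\gamma=1/m$ and $\kappa=\Omega(m)$.
\end{lem}

\begin{proof}
Let $U^*=\{e\in U:r_e\leq2j\}$, $w_e=w(r_e)$ and $\delta^*=\sum_{e\in U^*}w_e\delta_e$. The function $w$ is nonincreasing and $w(1)=1$. So a convex combination of the inequalities in Lemma~\ref{countB} gives
\[ \sum_{e\in U^*,\,r_e=1}w_e\ +\ \tfrac12mQ\sum_{e\in U^*,\,r_e\geq2}w_e\ \leq\ 4\delta^*+mQJ_U. \]
Summed over moves and over $e\in U^*$, the decreases in $\varphi(r_e)$ total $\delta^*$. Since $w(r-1)\leq2w(r)$, the increases total at most
\[ 4j\sum_{e\in U^*,\,r_e\geq2}w_e\ \leq\ \tfrac12\delta^*+mJ_U. \]
Also $m^{-1}\sum_{e\in U^*}\varphi(r_e)\leq4\delta^*+mQJ_U$. For $e\in U\setminus U^*$, both $\varphi(r_e)$ and $\CL^+\varphi(r_e)$ are at most $mq\,2^{-j}$. Hence
\[ 9\CL\Psi_U+A_U+\frac{\Psi_U}m\ \leq\ \big(-\tfrac92+\tfrac12+4\big)\frac{\delta^*}{mq}+O\big(J_U+2^{-j}|U|\big)\ =\ O\big(J_U+2^{-j}|U|\big). \]
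As $\ln D=O(\sqrt m)$, conditions (ii) and (iii) follow.
\end{proof}

\subsection{Rejections after the burn-in}\label{sec:bad}

Run two copies $X,Y$ of the chain from arbitrary proper colourings, using the same clocks. With $\lambda,\gamma$ as above, set
\[ t_0=(\lambda\gamma)^{-1}\ln(nq)\ \text{ for large edges},\qquad t_0=(\lambda\gamma)^{-1}\ln n\ \text{ for small edges}. \]
In both cases $(\lambda\gamma)^{-1}\ln|\Sigma|\leq t_0\leq m^{O(1)}\ln n$. Let $\theta=m$ for large edges and $\theta=q^{-0.9}$ for small edges. The constant $g$ in Theorem~\ref{burn} is then $\Omega(m)$ or $q^{0.1-o(1)}$ respectively, so $g=\omega(\ln D)$.

For $k\geq0$, \emph{window} $k$ is the time interval $I_k=(t_0+k\theta,\,t_0+(k+1)\theta]$. A \emph{box} is a pair $(v,k)$. The distance between $(v,k)$ and $(v',k')$ is the larger of $|k-k'|$ and the distance from $v$ to $v'$ in $\CH$. Call a random set $\CS$ of boxes \emph{sparse} if there are an absolute constant $R$ and some $\rho=D^{-\omega(1)}$ such that
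\[ \Pr(A\subseteq\CS)\leq\rho^{|A|}\quad\text{for every finite set $A$ of boxes at pairwise distance more than $R$.} \]
The union of two sparse sets is sparse, since one of them must contain half of $A$. For constant $r$, the set of boxes within distance $r$ of a sparse set is also sparse. Here we replace $R$ by $R+2r$, and $\rho$ by $(2r+1)D^r\rho$.

For small edges we need two more definitions. A triple $(v,c,k)$ is a \emph{mark} if $(v,c)$ rings in $I_k$. Different triples are marks independently, each with probability at most $\theta$. A \emph{coincidence} on an edge $e$, of \emph{index} $k$, is a set of marks $\{(u,c,k_u):u\in e\}$ of one colour $c$, with all $k_u\in\{k-1,k\}$ and $\max_uk_u=k$.

\begin{lem}\label{bad}
There is a sparse set $\CB$ of boxes such that the following hold for all $k\geq2$.
\begin{enumerate}
\item[(a)] If no clock at $v$ rings in $I_k$, then $(v,k)\in\CB$.
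\item[(b)] Suppose the edge $e$ causes a ring in $I_k$ to be rejected in $X$ or in $Y$. Then either $(v,k)\in\CB$ for all $v\in e$, or edges are small and there is a coincidence of index $k$ on $e$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\CS_1$ contain $(v,k)$ if, in one of the two chains, the site $v$ (for small edges) or some edge containing $v$ (for large edges) is jammed for a total time at least $\theta/D^2$ in $I_k$. Consider one chain, and a set $A$ of boxes at pairwise distance more than 6. Choose a site for each box, integrate the bound of Theorem~\ref{burn} over one time in each window, and apply Markov's inequality. This gives probability at most $(\Delta D^2)^{|A|}\ee^{1-g|A|}$. So $\CS_1$ is sparse.

We also use the exponential martingale of the Poisson process. Let $\CP$ be a bounded predictable set of triples $(v,c,t)$, with total length $|\CP|$, containing $N(\CP)$ rings. Then
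\begin{equation}\label{mart}
\E\big[\exp\big(sN(\CP)-(\ee^s-1)|\CP|\big)\big]\leq1\qquad(s\in\mathbb R).
\end{equation}

\medskip\noindent\emph{Small edges.}
Call $(v,k)$ \emph{stale} if no ring at $v$ in $I_k$ is accepted by both chains. We note that
\begin{equation}\label{fresh}
\parbox{0.85\textwidth}{if $(u,k-1)$ is not stale, and $u$ has colour $c$ in either chain at some time in $I_k$, then $(u,c,k-1)$ or $(u,c,k)$ is a mark.}
\end{equation}
Let $\CS_2$ consist of the stale boxes $(v,k)$ such that $v$ is unstuck in both chains for at least half of $I_k$. At those times at least $q/3$ colours are unblocked at $v$ in both chains. Apply~\eqref{mart} to the triples in the boxes of $A$ which are unblocked in both chains, and let $s\to-\infty$. We obtain
\begin{equation}\label{S2}
\Pr(A\subseteq\CS_2)\leq\exp(-|A|\,q\theta/6).
\end{equation}
For $k\geq1$, call a colour $c$ \emph{threatened} at $(v,k)$ if there is an edge $e\ni v$ such that each $u\in e\setminus\{v\}$ has a mark $(u,c,k-1)$ or $(u,c,k)$. Let $\CS_3$ consist of the boxes with at least $q/10$ threatened colours. Different colours are threatened independently, so
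\begin{equation}\label{S3}
\Pr\big((v,k)\in\CS_3\big)\ \leq\ 2^q\big(\Delta(2\theta)^{m-1}\big)^{q/10}\ \leq\ 2^{-q}.
\end{equation}
Boxes at pairwise distance more than 2 belong to $\CS_3$ independently. Thus $\CS=\CS_1\cup\CS_2\cup\CS_3$ is sparse.

Suppose that $k\geq1$ and $(v,k)$ is at distance more than 1 from $\CS$. We show that it is not stale. For at least $\frac9{10}$ of $I_{k-1}$ the vertex $v$ is jammed in neither chain. At those times, by~\eqref{few}, fewer than $q/20$ of its neighbours are stuck in some chain. If $u$ is a neighbour and $(u,k-1)$ is stale, then $u$ is stuck in some chain for more than half of $I_{k-1}$, since $(u,k-1)\notin\CS_2$. So there are at most $(q/20)/(\frac12-\frac1{10})=q/8$ such neighbours. By~\eqref{fresh}, a colour blocked at $v$ at a time in $I_k$ is either threatened, or is the current colour of one of these neighbours. Hence $b_v<q/10+q/8<q/3$ in both chains throughout $I_k$. Since $(v,k)\notin\CS_2$, it is not stale.

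Let $\CB$ be the set of boxes within distance 2 of $\CS$. A box with no ring is stale, which gives (a). In (b), if $(u,k-1)$ is stale for some $u\in e$, then $(v,k)\in\CB$ for all $v\in e$. Otherwise the rejected ring and~\eqref{fresh} supply a coincidence on $e$.

\medskip\noindent\emph{Large edges.}
Divide each window $I_k$, $k\geq1$, into $10mq$ \emph{slots} of length $1/(10q)$. The \emph{prelude} of a slot is the interval of length $3/q$ just before it. It lies in $I_{k-1}\cup I_k$.

For a given chain, edge $e$ and slot, let $\CP$ be the set of $(u,c,t)$ such that $u\in e$, $t$ is in the prelude, and $(u,c)$ is blocked just before $t$. Let $\CS_2$ contain $(v,k)$ if $N(\CP)\geq m/10$ and $|\CP|\leq m/25$ for some chain, some $e\ni v$ and some slot of $I_k$. Boxes at distance more than 2 give disjoint sets $\CP$. Applying~\eqref{mart} to their union with $s=1$, we see that $\CS_2$ is sparse, with
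\[ \rho=20mq\Delta\exp\big((\ee-1)m/25-m/10\big)=\ee^{-\Omega(m)}. \]

For a slot and a pattern $\sigma$ of $e$, call $u\in e$ \emph{suspect} if it has a ring in the slot, or no ring in the prelude, or if its last ring in the prelude has colour $\sigma(u)$. The vertices are suspect independently, each with probability at most $0.1+\ee^{-3}+0.5<0.65$. Let $\CS_3$ contain $(v,k)$ if $v$ has no ring in $I_k$, or if some $e\ni v$ has at least $0.8m$ suspect vertices for some pattern and some slot of $I_k$. By Hoeffding's inequality this has probability at most $\ee^{-mq}+D^{O(1)}\ee^{-\Omega(m)}$. Boxes at pairwise distance more than 2 are independent, so $\CS_3$ is sparse.

Let $\CB$ be the set of boxes within distance 1 of $\CS_1\cup\CS_2\cup\CS_3$. Then (a) is clear. For (b), suppose $e$ causes a rejection during some slot of $I_k$, although $(v,k)\notin\CB$ for some $v\in e$. At that moment $m-1$ vertices of $e$ agree with some pattern. Each of them is suspect, or had its last ring in the prelude rejected. As $(v,k)\notin\CS_3$, we have $N(\CP)\geq m/10$. Neither $(v,k-1)$ nor $(v,k)$ is in $\CS_1$, so~\eqref{fewB} gives
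\[ |\CP|\ \leq\ \frac3q\cdot\frac{mq}{100}+\frac{2\theta}{D^2}\cdot mq\ \leq\ \frac m{25}. \]
Thus $(v,k)\in\CS_2$, a contradiction.
\end{proof}

\subsection{Paths of disagreement}\label{sec:paths}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{sat}]
Let $R\geq1$ and $\rho$ be the parameters of the sparse set $\CB$, with $R$ an integer. Put $\ell=\ln(n/\eps)$, $N=\lceil\ell\rceil+2$ and $k^*=RN+2$. We show that the chains have probably coupled by the end of $I_{k^*}$.

An \emph{item} is a box $(v,k)\in\CB$, which has \emph{support} $\{v\}$ and index $k$, or (for small edges only) a coincidence, whose support is its edge. Two coincidences are \emph{adjacent} if their supports meet and their indices differ by at most 1. In particular, coincidences which share a mark are adjacent. A box is adjacent to another item if their supports are within distance $R$ and their indices differ by at most $R$.

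Suppose the chains disagree at some vertex at the end of $I_{k^*}$. A disagreement at $v$ is created by a ring $(v,c)$ which one chain accepts and the other rejects, because of an edge $e$ say. At that moment the chains already disagree at another vertex $u\in e$. We can therefore trace the disagreement back to the start of $I_2$, along a path which stays at a disagreeing vertex, except when it jumps across an edge that causes a rejection.

By Lemma~\ref{bad}(b), a jump between $u$ and $v$ in window $k$ gives either the two items $(u,k)$ and $(v,k)$, or a coincidence of index $k$ whose support contains $u$ and $v$. If the path stays at $v$ for the whole of window $k$, then $v$ has no ring in that window, or has a ring which is rejected in some chain. By Lemma~\ref{bad}, some item of index $k$ has $v$ in its support. The items obtained in these ways form a connected set, which includes the indices $k^*$ and 2.

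Take a shortest path of items from index $k^*$ to index 2, and let $z_1,\dots,z_N$ be its first $N$ items. Then $z_i$ and $z_{i'}$ are adjacent only if $|i-i'|=1$. We bound the probability that such a sequence is present.

Fix a candidate sequence. Divide its coincidences into \emph{runs}, which are maximal strings of consecutive coincidences each sharing a mark with the next. A run has a single colour, and different runs have no mark in common. A run of length $r$ contains at least $mr/2+1$ marks. Indeed, its odd-numbered members are pairwise disjoint, which suffices if $r$ is odd. If $r$ is even, the last member has a mark which belongs to no other member.

Suppose the sequence has $N_1$ marks and $N_2$ boxes. Either the boxes in odd positions or those in even positions number at least $N_2/2$, and they are at pairwise distance more than $R$. So the sequence is present with probability at most
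\[ \min\{\theta^{N_1},\rho^{N_2/2}\}\ \leq\ p^{N_1}\rho^{N_2/200},\qquad\text{where }p=\theta^{0.99}. \]
For large edges $N_1=0$.

Given $z_{i-1}$, the support and index of $z_i$ can be chosen in at most $3m\Delta$ ways if both items are coincidences. Otherwise there are $D^{O(1)}$ ways, and we charge this factor to a box among $z_{i-1},z_i$. The first item needs an extra factor $n$. The windows of the marks in a coincidence can be chosen in at most $2^m$ ways, and its colour in $q$ ways if it begins a run. We assign a factor $p^{m/2}$ of $p^{N_1}$ to each coincidence, and a further factor $p$ to the first in each run. Since $qp\geq1$, a coincidence then contributes a factor at most
\begin{equation}\label{alpha}
\alpha(p)\ =\ 6m\Delta\,(4p)^{m/2}\,qp
\end{equation}
to the union bound, and a box contributes $D^{O(1)}\rho^{1/200}=o(1)$. For small edges $p=q^{-0.891}$, so $\alpha(p)\leq48m^2q^2p^{5/2}=48m^2q^{-0.2275}=o(1)$. In both cases the union bound is at most $n\ee^{-N}\leq\eps/4$.

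So, with probability at least $1-\eps/4$, the chains have coupled by time $t=t_0+(k^*+1)\theta+\ell=m^{O(1)}\ell$. The successive rings are the steps of the discrete chain. Their number up to time $t$ is Poisson with mean $nqt$, and exceeds $2nqt$ with probability at most $\ee^{-nqt/3}\leq\eps/2$. The coupling inequality gives $\tau(\eps)\leq2nqt$, as required.
\end{proof}

\begin{rem}
Passing to alternate members of a path, in order to gain independence, is a device from Alon's work on the local lemma~\cite{A91}. For $m=3$ it is important that the colour is paid for only once in each run.
\end{rem}

\section{At and beyond the threshold}\label{sec:beyond}

\subsection{Frozen states}

The degree bounds in Theorems~\ref{main} and~\ref{sat} cannot be increased by one. The colouring example below is taken from~\cite[Section~5]{BDK05a}.

\begin{thm}\label{frozen}
Fix $m\geq3$ and $q\geq2$. There are arbitrarily large $m$-uniform hypergraphs of maximum degree $m(q-1)$ for which every communicating class of $\C(\CH)$ contains only a fraction $\ee^{-\Omega(n)}$ of the proper colourings. The same holds for satisfying assignments of $m$-CNF formulas in which each variable occurs $m$ times.
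\end{thm}

\begin{proof}
Take disjoint sets $V_1,\dots,V_q$ of size $m-1$, and all edges $V_c\cup\{v\}$ with $v\notin V_c$. Each vertex has degree $(q-1)(m-1)+(q-1)=m(q-1)$. Giving the sets distinct colours yields $q!\geq2$ proper colourings which have no moves. For formulas, take $m$ variables and the $m$ clauses which forbid the assignments having exactly one true variable. The all-false and all-true assignments are satisfying, and the first has no moves.

In either example, each communicating class omits some state. Now take many disjoint copies. A communicating class of the union is a product of classes of the copies, and the result follows.
\end{proof}

\subsection{Random initial colourings}

For fixed $m$ and $q$, Theorem~\ref{frozen} shows that no single proper starting colouring will help. The position changes when $q$ grows with $n$. The transition rule of Section~\ref{sec:intuit} also makes sense for improper colourings, so we may start from independent uniform colours.

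\begin{thm}\label{random}
Let $m\geq3$ and $\ell=\ln(n/\eps)$, and let $\CH$ be an $m$-uniform hypergraph of maximum degree
\[ 1\ \leq\ \Delta\ \leq\ q^{m/2}\big/(10^4\ell)^{m/2+1}. \]
Start $\C(\CH)$ from a uniformly random colouring. After $\lceil300n\ell^2\rceil$ steps, its distribution is within variation distance $\eps$ of the uniform distribution on proper colourings.
\end{thm}

\begin{proof}
Note that $\ell\geq\ln6$ and $q\geq10^4\ell$. Let $X_0$ be a uniform colouring and $Y_0$ a uniform proper colouring. We use the following form of the local lemma~\cite[Theorem~2.1]{HSS11}. If $0<y<1$ and $q^{1-m}\leq y(1-y)^{m\Delta}$, then proper colourings exist, and an event determined by $s$ vertices is at most $(1-y)^{-s\Delta}$ times as likely for $Y_0$ as for $X_0$. Take $y=2q^{1-m}$, so that $ym\Delta\leq\frac12$. Then, in either $X_0$ or $Y_0$, any $s$ vertices have prescribed colours with probability at most $(2/q)^s$.

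Couple the chains as before, now with $t_0=0$ and $\theta=30\ell/q$. Define stuck vertices, marks, coincidences, stale boxes, $\CS_2$ and $\CS_3$ as for small edges. The hypothesis on $\Delta$ gives
\[ \Delta(2\theta)^{m-1}\leq\Delta(2\theta)^{m/2}\leq2^{-20},\qquad\alpha(\theta)\leq1/\ee. \]
So~\eqref{S2} and~\eqref{S3} still hold. We extend $\CS_3$ to $k=0$, separately for each chain, by treating the initial colours as marks in window $-1$. A union bound over the colours and their edges gives probability at most $2^q(\Delta(2/q+\theta)^{m-1})^{q/10}\leq2^{-q}$ for each chain.

Let $N=\lceil\ell\rceil+2$ and $k^*=N+2$. There are at most $5n\ell$ boxes with $k\leq k^*$. The probability that one of them lies in $\CS_2\cup\CS_3$ is at most $5n\ell(\ee^{-5\ell}+2^{1-q})\leq\eps/4$. Suppose none does. If $k=0$, or if window $k-1$ has no stale box, then every colour blocked during $I_k$ is threatened. No vertex is then stuck during $I_k$, so window $k$ has no stale box. By induction there are no stale boxes, and (a) and (b) of Lemma~\ref{bad} hold for $2\leq k\leq k^*$ with $\CB=\emptyset$.

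Now apply the argument of Section~\ref{sec:paths}, with coincidences as the only items, $R=1$ and $p=\theta$. The union bound is $n\alpha(\theta)^N\leq\eps/4$. The time used is at most $5\ell\theta$. The number of rings in time $5\ell\theta$ is Poisson with mean $150n\ell^2$, and exceeds twice its mean with probability less than $\eps/4$. Since $Y$ is stationary, the theorem follows.
\end{proof}

\section{Conclusions}

For all but finitely many pairs $(m,q)$ with $m\geq3$, the worst case behaviour of the Glauber dynamics changes from $O(n\log n)$ mixing to non-ergodicity as the maximum degree passes from $m(q-1)-1$ to $m(q-1)$. There is no intermediate range of degrees in which the chain is always ergodic but sometimes slow. Theorem~\ref{burn} makes no reference to colourings, and may be useful for other chains which can be locally frozen.

Our proof does not cover the finitely many pairs with $mq<C$, and the constant $C$ it gives is very large. We do not know whether the same threshold holds for all of them. We have also considered only uniform hypergraphs. It is natural to expect the same result when $m$ is the minimum edge size, but this would require a potential which handles small and large edges together.

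\end{document}
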